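\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lk}{\Delta_{\mu}^{(k)}}
\newcommand{\Tk}{T_{\sigma}^{(k)}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title{\bf\Large A short proof of the $L^p$-boundedness of the covariant Riesz transform on differential forms for $1<p\leq2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Cheng, Thalmaier and Wang proved that the covariant Riesz transform on differential forms is bounded in $L^p$, $1<p\leq2$, under local volume doubling, an on-diagonal bound for a Schr\"odinger heat kernel, and strong positivity. We give a short proof of their theorem, including the weak $(1,1)$ estimate and the case of zero shift. The first two hypotheses serve only to bound the mass of the scalar heat kernel. The weak $(1,1)$ estimate then comes from one quadratic minimization on the level set to be measured. This is a simplified form of the obstacle method of Ouyang, Spector and Stockdale. No derivative estimate for a heat kernel, Calder\'on--Zygmund decomposition or maximal function is needed.
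\end{abstract}

\tableofcontents

\section{Introduction}\label{s1}

Let $(M,g)$ be a complete connected Riemannian manifold of dimension $m$, with Levi-Civita connection $\nabla$ and non-negative Laplacian $\Delta$. The question whether the Riesz transform $\nabla\Delta^{-1/2}$ is bounded in $L^p$ goes back to Strichartz \cite{Str}. Coulhon and Duong \cite{CD} answered it for $1<p\leq2$ under volume doubling and an on-diagonal heat kernel bound.

On $k$-forms, Bakry \cite{Bak} treated the transforms built from the exterior differential and its adjoint. The covariant transform $\nabla(\Delta^{(k)}+\sigma)^{-1/2}$ was studied in \cite{TW,BDG} under conditions involving derivatives of the curvature. Cheng, Thalmaier and Wang \cite{CTW} removed these conditions. The purpose of this paper is to give a simpler proof of their main theorem.

We use their notation. Let $h\in C_b^2(M)$ and $\mu=\e^h\,\mathrm{vol}$. The distance is denoted by $\rho$ and the open balls by $B(x,r)$. The norms $\|\cdot\|_p$ and the scalar product $\langle\cdot,\cdot\rangle$ refer to $\mu$. Functions and forms are real, and $\Omega_c^k$ is the space of smooth compactly supported $k$-forms. The weighted Hodge Laplacian $\Lk=\delta_\mu\dd+\dd\delta_\mu\geq0$ satisfies the Weitzenb\"ock formula
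\begin{equation}\label{Weitz}
\Lk=\nabla_\mu^*\nabla+\mathscr R^{(k)}-(\Hess h)^{(k)},
\end{equation}
where $\delta_\mu$ and $\nabla_\mu^*$ are the $L^2(\mu)$-adjoints of $\dd$ and $\nabla$. We write $\Delta_\mu=\Delta_\mu^{(0)}$. Let $V_k(x)\geq0$ be the negative part of the lowest eigenvalue of $\mathscr R^{(k)}-(\Hess h)^{(k)}$ at $x$.

\begin{definition}
Let $\sigma_3\geq0$. The operator $\Delta_\mu-V_k+\sigma_3$ is \emph{strongly positive} if, for some $A\in[0,1)$,
\begin{equation}\label{SP}
\int_M(V_k-\sigma_3)f^2\,\dd\mu\leq A\int_M|\nabla f|^2\,\dd\mu,\qquad f\in C_c^\infty(M).\tag{\textbf{SP}}
\end{equation}
\end{definition}

Condition \eqref{SP} is assumed throughout, and all Laplace and Schr\"odinger operators are Friedrichs extensions. The semigroup $P_t^{V_k}=\e^{-t(\Delta_\mu-V_k)}$ has a continuous symmetric kernel $p_t^{V_k}(x,y)\geq0$, through which it acts on all non-negative Borel functions. The covariant Riesz transform is
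\[
\Tk=\nabla(\Lk+\sigma)^{-1/2},\qquad\sigma\geq\sigma_3.
\]
It is bounded in $L^2$ by Lemma \ref{lem-L2} below. For $\sigma=0$ it is, as usual, taken to be zero on $\ker\Lk$.

The following is \cite[Theorem 1.2]{CTW}, with an explicit range for $\sigma$.

\begin{theorem}\label{main}
Let $\sigma_1,\sigma_2,\sigma_3\geq0$ and $C>0$. Assume that
\begin{enumerate}[\rm i)]
\item for all $x\in M$, $r>0$ and $\alpha>1$,
\begin{equation}\label{LD}
\mu(B(x,\alpha r))\leq C\alpha^m\e^{\sigma_1(\alpha-1)r}\mu(B(x,r));\tag{\textbf{LD}}
\end{equation}
\item for all $x\in M$ and $t>0$,
\begin{equation}\label{UE}
p_t^{V_k}(x,x)\leq\frac{C\e^{\sigma_2t}}{\mu(B(x,\sqrt t))};\tag{\textbf{UE}}
\end{equation}
\item $\Delta_\mu-V_k+\sigma_3$ is strongly positive.
\end{enumerate}
Then for every $\sigma>\omega:=2\sigma_1^2+\sigma_2+\sigma_3$, the operator $\Tk$ is of weak type $(1,1)$ and bounded in $L^p$ for $1<p\leq2$. If $\sigma_1=\sigma_2=\sigma_3=0$, the same holds for $\sigma=0$.
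\end{theorem}

We deduce it from a criterion that involves neither volumes of balls nor pointwise kernel bounds.

\begin{theorem}\label{criterion}
Assume \eqref{SP}. Suppose that there are constants $\tau\geq\sigma_3$, $\kappa\geq1$ and a Borel function $\phi$ on $M$ such that
\begin{equation}\label{W}
1\leq\phi\leq\kappa\qquad\text{and}\qquad P_t^{V_k}\phi\leq\e^{\tau t}\phi\quad\text{for all }t>0.\tag{\textbf{W}}
\end{equation}
Then for all $\sigma>\tau$, $\lambda>0$ and all $k$-forms $a\in L^1\cap L^2$,
\begin{equation}\label{weak}
\lambda\,\mu\big(|\Tk a|>\lambda\big)\leq\kappa\,\frac{2-A}{1-A}\,\|a\|_1.
\end{equation}
\end{theorem}

We now compare the argument with earlier ones. The proof in \cite{CTW} follows the scheme of \cite{CD}. It starts from a pointwise Gaussian bound and derives weighted $L^2$ and $L^1$ estimates for the covariant derivative of the heat kernel on forms. It then localizes by a covering of finite overlap, and concludes with a Calder\'on--Zygmund decomposition and the maximal theorem. The case $\sigma_1=\sigma_2=\sigma_3=0$ can also be reached by Sikora's method \cite{Sik}, which combines the Calder\'on--Zygmund decomposition with finite propagation speed for the wave equation. None of these tools is used here.

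The idea behind Theorem \ref{criterion} is to write $a=b+(\Lk+\sigma)^{1/2}u$ with $b$ bounded, and to use that $\nabla u$ vanishes where $u$ does. It is due to Ouyang, Spector and Stockdale \cite{OSS} for functions on $\mathbb R^n$. Chen, Jiang, Li and Li \cite{CJLL} carried it over to functions on any complete manifold. Ouhabaz \cite{Ouh} extended it to $L^1$-contractive semigroups which need not be positive, including magnetic Schr\"odinger semigroups. Ba\~nuelos, Hormozi and Volberg \cite{BHV} gave a version for Hilbert-valued functions and traced the decomposition to Br\'ezis and Strauss \cite{BS}. These are the works closest to ours. We depart from them in two respects.

First, in \cite{CJLL,BHV} the decomposition is constructed on the whole space, by solving regularized nonlinear equations and proving that the solutions converge. We require $b$ to vanish outside the level set $\{|\Tk a|>\lambda\}$. This set has finite measure, so $b$ is simply the minimizer of a quadratic functional on a bounded convex subset of $L^2$. The functional is the one familiar from partial balayage, see \cite{GR}.

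Second, those works need a contraction semigroup on $L^1$, whereas $\e^{-\sigma t}P_t^{V_k}$ is one only if $V_k\leq\sigma$. In Theorem \ref{main}, $V_k$ may be unbounded and $\sigma$ may be zero. The weight $\phi$ restores contractivity, in the spirit of Doob's transform (compare \cite{Dev}). To construct it we need only the bound $P_t^{V_k}1\leq C_0\e^{\omega t}$. Bounds of this kind follow from Grigor'yan's Gaussian estimates \cite{Gr97}, which rest on Aronson's weight \cite{Aro} and an iteration. We give a direct proof, in which multiplying that weight by a power of time replaces the iteration.

For curvature bounded below one may take $\phi=1$. This recovers the applications in \cite{CTW}, with constants independent of the dimension. Part (a) below is the analogue for forms of the results of \cite{CJLL,Ouh}; for earlier versions of (b) see also \cite{GP,CCT}.

\begin{corollary}\label{cor}
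Let $K\geq0$ and $1<p\leq2$. There is a constant $C_p$, depending only on $p$, with the following properties.
\begin{enumerate}[\rm (a)]
\item If $\mathscr R^{(k)}-(\Hess h)^{(k)}\geq-K$, then $\|\Tk\|_{p\to p}\leq C_p$ for all $\sigma>K$.
\item If $\Ric-\Hess h\geq-K$, then $\|\Hess f\|_p\leq C_p^2\,\|(\Delta_\mu+K)f\|_p$ for all $f\in C_c^\infty(M)$.
\end{enumerate}
\end{corollary}

Section \ref{s2} lists the standard facts that we use and bounds the mass of $p_t^{V_k}$. Theorems \ref{criterion} and \ref{main} are proved in Section \ref{s3}, and Corollary \ref{cor} in Section \ref{s4}.

\section{Heat kernel estimates}\label{s2}

\subsection{Preliminaries}

Besides the spectral theorem and Marcinkiewicz interpolation, the proof of Theorem \ref{main} uses three classical facts.

\begin{enumerate}
\item[(F1)] \emph{Semigroup domination} (\cite{HSU}, \cite[Chapter VII]{Gun}). For $k$-forms $a\in L^2$,
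\[
\big|\e^{-t\Lk}a\big|\leq P_t^{V_k}|a|\quad\text{a.e.}
\]
On non-negative functions, $\e^{-t(\Delta_\mu-V)}$ is increasing in $V$.

\item[(F2)] \emph{Stochastic completeness} (\cite[Theorem 11.8]{Gr09}, \cite[Theorem 4]{Stu}). If $\mu(B(x,r))\leq\e^{r^2}$ for some $x$ and all large $r$, then $\e^{-t\Delta_\mu}1=1$.

\item[(F3)] \emph{Locality.} If $u$ is a form of class $W^{1,2}_{\rm loc}$, then $\nabla u=0$ a.e.\ on $\{u=0\}$. This is \cite[Lemma 7.7]{GT}, applied to the components of $u$ in a chart.
\end{enumerate}

Since $M$ is complete, $C_c^\infty(M)$ is dense in $W^{1,2}(\mu)$, and \eqref{SP} extends to $W^{1,2}(\mu)$ by Fatou's lemma. The quadratic form $\mathcal E$ of $\Delta_\mu-V_k+\sigma_3$ therefore satisfies
\[
(1-A)\|\nabla f\|_2^2\leq\mathcal E(f,f)\leq\|\nabla f\|_2^2+\sigma_3\|f\|_2^2,
\]
and its domain is $W^{1,2}(\mu)$. For $v\in W^{1,2}(\mu)$ and a bounded Lipschitz function $w$, the product rule gives
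\begin{equation}\label{product}
\mathcal E(v,w^2v)=\mathcal E(wv,wv)-\int_M|\nabla w|^2v^2\,\dd\mu\geq-\int_M|\nabla w|^2v^2\,\dd\mu.
\end{equation}

The $L^2$ estimate is proved in the usual way, as in \cite{CTW}.

\begin{lemma}\label{lem-L2}
Let $\sigma\geq\sigma_3$. Every $u\in\Dom\big((\Lk+\sigma)^{1/2}\big)$ is of class $W^{1,2}$, and
\[
(1-A)\|\nabla u\|_2^2\leq\big\|(\Lk+\sigma)^{1/2}u\big\|_2^2.
\]
In particular $\|\Tk\|_{2\to2}^2\leq(1-A)^{-1}$.
\end{lemma}

\begin{proof}
Let $u\in\Omega_c^k$. Formula \eqref{Weitz}, condition \eqref{SP} for $|u|$, and Kato's inequality $|\nabla|u||\leq|\nabla u|$ give
\[
\langle(\Lk+\sigma)u,u\rangle\geq\|\nabla u\|_2^2-\int_M(V_k-\sigma_3)|u|^2\,\dd\mu\geq(1-A)\|\nabla u\|_2^2.
\]
The general case follows because $\Omega_c^k$ is a form core.
\end{proof}

\subsection{A weighted $L^2$ estimate and the mass of the heat kernel}

\begin{lemma}\label{lem-weight}
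Let $B$ be a ball and $\rho_B$ the distance to $B$. Let $f\in L^2(\mu)$ vanish outside $B$, and put $v_s=\e^{-\sigma_3s}P_s^{V_k}f$. Then for $t>0$,
\[
t^m\int_Mv_t^2\,\e^{\rho_B^2/(4t)}\,\dd\mu\leq m\e^{2m}\int_0^ts^{m-1}\|v_s\|_2^2\,\dd s.
\]
\end{lemma}

\begin{proof}
Fix $\varepsilon,R>0$, and for $s\geq0$ set
\[
r=s+\varepsilon,\qquad z=\frac{\min(\rho_B,R)^2}{4r},\qquad w=r^{m/2}\e^{z/2}.
\]
For each $s$, the function $w$ is bounded and Lipschitz. Since $\partial_sz=-z/r$ and $|\nabla z|^2\leq z/r$,
\[
\partial_s(w^2)+2|\nabla w|^2\leq r^{m-1}\e^z\Big(m-\frac z2\Big)\leq m\e^{2m}r^{m-1}.
\]
The last inequality holds because the middle term is negative for $z>2m$. By \eqref{product}, for $s>0$,
\[
\frac{\dd}{\dd s}\int_Mw^2v_s^2\,\dd\mu=\int_M\partial_s(w^2)\,v_s^2\,\dd\mu-2\mathcal E(v_s,w^2v_s)\leq m\e^{2m}(s+\varepsilon)^{m-1}\|v_s\|_2^2.
\]
At $s=0$ we have $\int_Mw^2v_0^2\,\dd\mu=\varepsilon^m\|f\|_2^2$, as $z=0$ on $B$. Integrate over $[0,t]$, let $\varepsilon\to0$, and then let $R\to\infty$.
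\end{proof}

\begin{theorem}\label{thm-mass}
Under the assumptions of Theorem \ref{main}, there is a constant $C_0$ such that
\[
1\leq P_t^{V_k}1(x)\leq C_0\,\e^{\omega t},\qquad x\in M,\ t>0.
\]
\end{theorem}

\begin{proof}
By \eqref{LD} the volume growth is at most exponential. As $V_k\geq0$, (F1) and (F2) give $P_t^{V_k}1\geq\e^{-t\Delta_\mu}1=1$.

For the upper bound, let $B=B(x,\sqrt t)$, and let $f\geq0$ and $v_s$ be as in Lemma \ref{lem-weight}. The constants implied by $\lesssim$ depend only on $m$ and $C$. For $y\in B$ we have $B\subset B(y,2\sqrt t)$. Hence \eqref{UE} and \eqref{LD} give, for $0<s\leq t$,
\[
\|p_s^{V_k}(\cdot,y)\|_2^2=p_{2s}^{V_k}(y,y)\lesssim\frac{\e^{2\sigma_2t}}{\mu(B(y,\sqrt{2s}))}\lesssim\Big(\frac ts\Big)^{m/2}\,\frac{\e^{2\sigma_2t+2\sigma_1\sqrt t}}{\mu(B)}.
\]
By Minkowski's inequality, $\|v_s\|_2^2$ is bounded by the same expression times $\|f\|_1^2$. Since $\int_0^ts^{m-1}(t/s)^{m/2}\,\dd s=2t^m/m$, Lemma \ref{lem-weight} yields
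\begin{equation}\label{plus}
\int_Mv_t^2\,\e^{\rho_B^2/(4t)}\,\dd\mu\lesssim\frac{\e^{2\sigma_2t+2\sigma_1\sqrt t}}{\mu(B)}\,\|f\|_1^2.
\end{equation}
The set $\{j\sqrt t\leq\rho_B<(j+1)\sqrt t\}$ lies in $B(x,(j+2)\sqrt t)$. By \eqref{LD} and the inequality $\sigma_1j\sqrt t\leq j^2/8+2\sigma_1^2t$,
\begin{equation}\label{minus}
\int_M\e^{-\rho_B^2/(4t)}\,\dd\mu\lesssim\mu(B)\sum_{j=0}^\infty(j+2)^m\e^{\sigma_1(j+1)\sqrt t-j^2/4}\lesssim\mu(B)\,\e^{2\sigma_1^2t+\sigma_1\sqrt t}.
\end{equation}
By Cauchy--Schwarz, $\|v_t\|_1^2$ is at most the product of the left sides of \eqref{plus} and \eqref{minus}. Using $3\sigma_1\sqrt t\leq2\sigma_1^2t+9/8$ and the symmetry of the kernel, we obtain
\[
\int_Mf\,P_t^{V_k}1\,\dd\mu=\e^{\sigma_3t}\|v_t\|_1\leq C_0\,\e^{\omega t}\int_Mf\,\dd\mu.
\]
Thus $P_t^{V_k}1\leq C_0\e^{\omega t}$ a.e.\ on $B$. The function $P_t^{V_k}1$ is lower semicontinuous by Fatou's lemma, so the bound holds at $x$.
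\end{proof}

\section{Proof of Theorems \ref{main} and \ref{criterion}}\label{s3}

In the next two lemmas we assume \eqref{SP} and \eqref{W}, fix $\sigma>\tau$, and write
\[
S=(\Lk+\sigma)^{1/2},\qquad J_t=(I+tS)^{-1},\qquad\|a\|_\phi=\int_M|a|\,\phi\,\dd\mu.
\]
Note that $\|a\|_1\leq\|a\|_\phi\leq\kappa\|a\|_1$. Since $\sigma>0$, the operator $S^{-1}$ is bounded, self-adjoint and non-negative on $L^2$.

\begin{lemma}\label{lem-contr}
If $a\in L^1\cap L^2$, then $S^{-1}a\in L^1$, and $\|J_ta\|_\phi\leq\|a\|_\phi$ for all $t>0$.
\end{lemma}

\begin{proof}
By (F1), the symmetry of $p_s^{V_k}$ and \eqref{W},
\[
\|\e^{-sS^2}a\|_\phi\leq\e^{-\sigma s}\int_M|a|\,P_s^{V_k}\phi\,\dd\mu\leq\e^{-(\sigma-\tau)s}\|a\|_\phi.
\]
The subordination formula
\[
\e^{-t\sqrt z}=\frac t{2\sqrt\pi}\int_0^\infty s^{-3/2}\e^{-t^2/(4s)}\,\e^{-sz}\,\dd s,
\]
used for $z=S^2$ and for $z=\sigma-\tau$, then gives $\|\e^{-tS}a\|_\phi\leq\e^{-t\sqrt{\sigma-\tau}}\|a\|_\phi$. Both claims follow, since $S^{-1}=\int_0^\infty\e^{-sS}\,\dd s$ and $J_t=\int_0^\infty\e^{-s}\e^{-stS}\,\dd s$.
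\end{proof}

The next lemma takes the place of the Calder\'on--Zygmund decomposition.

\begin{lemma}\label{lem-dec}
Let $a\in L^1\cap L^2$ be a $k$-form, $\lambda>0$, and $D\subset M$ a Borel set of finite measure. Then $a=b+Su$, where $u\in\Dom(S)$ and
\begin{enumerate}[\rm (a)]
\item $|b|\leq\lambda\one_D$ a.e.;
\item $b=\lambda u/|u|$ a.e.\ on $D\cap\{u\neq0\}$;
\item $\|b\|_\phi\leq\|a\|_\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $k$-forms satisfying (a) make up a closed, bounded, convex subset $\mathcal K$ of $L^2$. The convex continuous functional
\[
b\longmapsto\langle S^{-1}(a-b),a-b\rangle
\]
therefore attains its minimum on $\mathcal K$. Let $b$ be a minimizer and put $u=S^{-1}(a-b)$. Differentiating along the segment from $b$ to any $b'\in\mathcal K$ gives $\langle u,b'\rangle\leq\langle u,b\rangle$. For $b'=\lambda\one_{D\cap\{u\neq0\}}\,u/|u|$ this reads
\[
\int_D\big(\lambda|u|-(u,b)_g\big)\,\dd\mu\leq0.
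\]
By (a) the integrand is non-negative. So it vanishes a.e., which gives (b).

By (a) and (b), at almost every point either $u=0$ or $b$ is a non-negative multiple of $u$. Hence for $t>0$,
\[
\|u+tb\|_\phi=\|u\|_\phi+t\|b\|_\phi.
\]
On the other hand, $(I+tS)u=u+ta-tb$, that is,
\[
u+tb=J_t(u+ta)+t(b-J_tb).
\]
As $a-b\in L^1\cap L^2$, Lemma \ref{lem-contr} shows that $\|u\|_\phi<\infty$ and $\|J_t(u+ta)\|_\phi\leq\|u\|_\phi+t\|a\|_\phi$. Taking norms, cancelling $\|u\|_\phi$ and dividing by $t$, we get
\begin{equation}\label{almost}
\|b\|_\phi\leq\|a\|_\phi+\|b-J_tb\|_\phi.
\end{equation}
Since $\|J_tb\|_\phi\leq\|b\|_\phi$ and $b$ vanishes outside $D$,
\[
\|\one_{M\setminus D}J_tb\|_\phi\leq\|b\|_\phi-\|\one_DJ_tb\|_\phi\leq\|\one_D(b-J_tb)\|_\phi.
\]
Consequently
\[
\|b-J_tb\|_\phi\leq2\|\one_D(b-J_tb)\|_\phi\leq2\kappa\,\mu(D)^{1/2}\|b-J_tb\|_2.
\]
The right side tends to $0$ as $t\to0$ by the spectral theorem, so \eqref{almost} gives (c).
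\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
The set $D=\{|\Tk a|>\lambda\}$ has finite measure, because $\Tk a\in L^2$. Apply Lemma \ref{lem-dec} to this set. Then
\[
\Tk a=\Tk b+\nabla u,
\]
and $u\in W^{1,2}$ by Lemma \ref{lem-L2}. Almost everywhere on $D\cap\{u\neq0\}$ we have $|b|=\lambda$. Almost everywhere on $D\cap\{u=0\}$ we have $\nabla u=0$ by (F3), and so $|\Tk b|=|\Tk a|>\lambda$. Therefore
\[
\lambda^2\mu(D)\leq\|b\|_2^2+\|\Tk b\|_2^2\leq\frac{2-A}{1-A}\,\|b\|_2^2.
\]
Finally, $\|b\|_2^2\leq\lambda\|b\|_\phi\leq\lambda\|a\|_\phi\leq\lambda\kappa\|a\|_1$ by (a) and (c). This proves \eqref{weak}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given $\sigma>\omega$, choose $\tau\in(\omega,\sigma)$ and set
\[
\phi=\tau\int_0^\infty\e^{-\tau s}P_s^{V_k}1\,\dd s.
\]
By Theorem \ref{thm-mass}, $1\leq\phi\leq\kappa:=C_0\tau/(\tau-\omega)$. By the semigroup property,
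\[
P_t^{V_k}\phi=\e^{\tau t}\,\tau\int_t^\infty\e^{-\tau s}P_s^{V_k}1\,\dd s\leq\e^{\tau t}\phi.
\]
Thus \eqref{W} holds, and Theorem \ref{criterion} gives \eqref{weak}.

Now let $\sigma_1=\sigma_2=\sigma_3=0$. Then $\omega=0$, so \eqref{weak} holds for every $\sigma>0$ with the same $\kappa=C_0$. We have
\[
\Tk=T_0^{(k)}\,(\Lk)^{1/2}(\Lk+\sigma)^{-1/2}.
\]
As $\sigma\to0$, the operator $(\Lk)^{1/2}(\Lk+\sigma)^{-1/2}$ converges strongly to the orthogonal projection onto $(\ker\Lk)^\perp$. Hence $\Tk a\to T_0^{(k)}a$ in $L^2$, and a.e.\ along a sequence. By Fatou's lemma, \eqref{weak} holds for $\sigma=0$ as well.

In both cases $\Tk$ is of weak type $(1,1)$ and bounded in $L^2$. The Marcinkiewicz theorem \cite[Chapter I, \S4]{Ste} gives boundedness in $L^p$ for $1<p<2$. Its proof only splits $a$ according to the size of $|a|$, so it applies to forms unchanged.
\end{proof}

\section{Proof of Corollary \ref{cor}}\label{s4}

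\begin{proof}[Proof of Corollary \ref{cor}]
In (a) we have $V_k\leq K$. So \eqref{SP} holds with $\sigma_3=K$ and $A=0$, and by (F1) condition \eqref{W} holds with $\phi=1$ and $\tau=K$. Thus $\Tk$ has $L^2$ norm at most $1$ and weak $(1,1)$ constant at most $2$. Interpolation gives (a).

For (b) we use the factorization of G\"uneysu and Pigola \cite{GP}. Part (a) applies to $k=0$, where the curvature term is zero, and to $k=1$, where it is $\Ric-\Hess h$. Let $\sigma>K$. On a complete manifold, $\dd(\Delta_\mu+\sigma)^{-1/2}=(\Delta_\mu^{(1)}+\sigma)^{-1/2}\dd$ on $W^{1,2}(\mu)$. Applied to $(\Delta_\mu+\sigma)^{1/2}f$, this gives
\[
\Hess f=\nabla\dd f=T_\sigma^{(1)}T_\sigma^{(0)}(\Delta_\mu+\sigma)f.
\]
Hence $\|\Hess f\|_p\leq C_p^2\|(\Delta_\mu+\sigma)f\|_p$, and we let $\sigma\downarrow K$.
\end{proof}

\end{document}
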